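\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[all]{xy}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Ve}{\mathcal{V}}
\newcommand{\eX}{\mathcal{X}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Ytilde}{\widetilde Y}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\sign}{sign}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title{Transitions and Milnor numbers of Gorenstein singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

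\begin{document}
\maketitle

\begin{abstract}
By Laufer's formula, all smoothings of a Gorenstein surface singularity have the same Milnor number. We show that this fails in every higher dimension, even or odd: one isolated Gorenstein singularity can have arbitrarily many different Milnor numbers. We also determine exactly which Chern numbers of a smoothing are fixed by the singularity. Both results come from a construction which turns the transition between the resolution and a smoothing of a rational cone into a pair of smoothings of another cone.
\end{abstract}

\section{Introduction}
A smoothing of a normal isolated singularity $0\in X$ of dimension $n$ is a flat family over a disc with central fibre $X$ and nonsingular general fibre. The part of the general fibre lying in a small ball is the Milnor fibre $M$, and the Milnor number of the smoothing is
\[\mu=b_n(M).\]
A basic problem is to decide which invariants of $M$ depend only on $X$.

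In the 1970s, Pinkham \cite{Pinkham} found that the cone over the rational normal quartic has two smoothings, with $\mu=0$ and $\mu=1$. This cannot happen for a Gorenstein surface singularity, because of the formula
\[1+\mu=12p_g(X)+K_{\widetilde X}^2+e(\widetilde X),\]
where $\widetilde X$ is a resolution and $e$ is the Euler number. The formula is due to Laufer \cite{Laufer} for hypersurfaces, and to the work of Wahl, Greuel and Steenbrink \cite{Wahl,GS,Steenbrink} in general. The signature of $M$ is determined as well \cite{Durfee,Steenbrink}.

The problem of extending Laufer's formula to higher dimensions has been studied by Looijenga \cite{Looijenga} and Seade \cite{Seade}. In dimension 3 there is no such formula, since the cone over the del Pezzo surface of degree 6 has two topologically different smoothings, as do many other toric singularities \cite{Altmann}. However, Laufer's formula is a local form of Riemann--Roch, and the Euler number occurs in the Todd genus only in even dimensions. Thus the main question is whether the Milnor number, or the Euler number of $M$, is an invariant of a Gorenstein singularity of even dimension $n\ge4$. The usual sources of examples do not help. Complete intersections have only one Milnor fibre, isolated Gorenstein toric singularities of dimension $\ge4$ are rigid, and products are not isolated. As far as we know, the question was undecided in every dimension $\ge4$. We answer it in the negative.

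\begin{thm}\label{thm!milnor}
For every $n\ge3$ and $k\ge1$, there is an isolated Gorenstein singularity of dimension $n$ with $k+1$ smoothings whose Milnor numbers are pairwise distinct. The Euler numbers of their Milnor fibres are also pairwise distinct.
\end{thm}

\subsection{Chern numbers of smoothings}
Next we ask what remains of Laufer's formula. Two Milnor fibres $M$, $M'$ of $X$ have the same boundary, and their tangent bundles glue to a complex vector bundle on $M\cup-M'$. The Chern numbers of this bundle define a rational complex cobordism class $\delta(M,M')$, whose top Chern number is $e(M)-e(M')$. We call a rational linear combination of Chern numbers a \emph{smoothing invariant} for a class of singularities if it vanishes on $\delta(M,M')$ for every pair of Milnor fibres of every singularity in the class.

\begin{thm}\label{thm!chern}
Let $n\ge3$.
\begin{enumerate}
\item The smoothing invariants for normal isolated singularities of dimension $n$ are exactly the multiples of the Todd genus. The same holds for isolated Cohen--Macaulay singularities.
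\item The smoothing invariants for isolated Gorenstein singularities of dimension $n$ are exactly the linear combinations of the Todd genus and the Chern numbers having $c_1$ as a factor.
\end{enumerate}
\end{thm}

It is known that the listed numbers are smoothing invariants (see Lemma \ref{lem!known}); the new statement is that there are no others. For $n=2$, the list in part 2 spans all Chern numbers, and this accounts for the results on surfaces quoted above.

\begin{cor}\label{cor!signature}
In every even dimension $n\ge4$, there is an isolated Gorenstein singularity with two Milnor fibres of different signature.
\end{cor}

\subsection{Transitions through cones}
For a smooth polarised variety $B,N$, write
\[R(B,N)=\bigoplus_{j\ge0}H^0(B,N^j)\quad\text{and}\quad\Ce(B,N)=\Spec R(B,N).\]
The cone $Y=\Ce(B,N)$ is resolved by the total space of $N^{-1}$, and we let $\Ytilde$ be a disc bundle in this total space. If $Y$ is smoothable with Milnor fibre $F$, then replacing $\Ytilde$ by $F$ is a \emph{transition} through $Y$. The change in Chern numbers is easy to compute, but $\Ytilde$ contains a compact divisor and so is not a Milnor fibre. The following theorem removes this difficulty.

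\begin{thm}\label{thm!transition}
Let $B$ be a smooth connected projective variety of dimension $n-1\ge2$, and $N$ a very ample line bundle such that
\begin{equation}\label{eqn!rational}
H^i(B,N^j)=0\quad\text{for all }i>0\text{ and }j\ge0.
\end{equation}
Put $Y=\Ce(B,N)$. There is an isolated Cohen--Macaulay singularity $X$ of dimension $n$, with a Milnor fibre $M$, such that
\begin{enumerate}
\item for each Milnor fibre $F$ of $Y$, there is a Milnor fibre $M_F$ of $X$ with $\delta(M,M_F)=\delta(\Ytilde,F)$;
\item $X$ is Gorenstein if $\omega_B\cong N^{-1}$;
\item $b_{n-1}(M)\le b_{n-1}(B)$.
\end{enumerate}
\end{thm}

Condition \eqref{eqn!rational} says that $Y$ is a rational singularity. The singularity $X$ is the cone over a variety $S$ which is an ample divisor in two different $n$-folds $W_1$ and $W_0$.
\[\xymatrix{
&&&Z\ar[dl]^{\sigma}\\
W_1&S\ar[l]\ar[r]&W_0&}\]
Here $W_1$ is smooth, while $W_0$ has one point isomorphic to $Y$, which is resolved by $\sigma$. We arrange that $W_1$ and $Z$ are zero loci of the same vector bundle on two fibres of a smooth family, so that they have the same Chern numbers.

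\begin{exa}\label{ex!quartic}
Let $B\subset\PP^4$ be a smooth quartic 3-fold and $N=\Oh_B(1)$. Then $e(\Ytilde)=e(B)=-56$ and $e(F)=1+3^5=244$. We get an isolated Gorenstein 4-fold singularity with two Milnor fibres whose Euler numbers differ by $300$.
\end{exa}

\begin{exa}
Let $B=\PP^{n-1}$ and $N=\Oh(1)$. Then $W_0$ is smooth and $\sigma$ is the blowup of a point. Thus for every $n\ge3$ there are smooth projective $n$-folds $W_0$ and $W_1$ containing the same ample divisor, with the same normal bundle, such that $e(W_1)=e(W_0)+n-1$.
\end{exa}

We deform cones by sweeping them out, as in \cite{Pinkham}. When $B$ is replaced by $\PP^1$, the two deformations in our construction resemble the scrollar and pure rolling factors deformations studied by Stevens \cite{Stevens}. The double cover in Section \ref{sec!double} is a standard way of producing Gorenstein rings, cf.~\cite{Enescu}. The use of polynomial generators of the cobordism ring to classify invariant Chern numbers follows Kotschick \cite{Kotschick}.

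Section \ref{sec!props} collects standard facts on smoothings. In Section \ref{sec!construction} we prove Theorem \ref{thm!transition}. We deduce Theorem \ref{thm!milnor} in Section \ref{sec!milnor}, and Theorem \ref{thm!chern} with its corollary in Section \ref{sec!chern}.

\section{First properties of smoothings}\label{sec!props}
Singularities are normal isolated complex analytic germs of dimension $n$, and singular cohomology has rational coefficients. Let $\Omega_n$ be the rational complex cobordism group in complex dimension $n$. An element of $\Omega_n$ is the same thing as an arbitrary list of rational Chern numbers \cite{Stong}.

Let $\Lambda$ be the link of $X$. A \emph{filling} of $X$ is a compact complex manifold with boundary $M$, together with an identification of $(\partial M,T_M|_{\partial M})$ with $(\Lambda,T_X|_\Lambda)$, taken up to homotopy. A resolution of $X$ is a filling. If $X_t$ is the general fibre of a one-parameter deformation of $X$, cut off by a small ball, then the boundaries of the fibres over the segment $[0,t]$ form a cylinder on $\Lambda$ carrying the relative tangent bundle. This cylinder makes any resolution of $X_t$ into a filling. In particular, Milnor fibres are fillings.

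\begin{dfn}
For fillings $M$, $M'$ of $X$, let $T$ be the complex vector bundle on the closed oriented manifold $M\cup_\Lambda-M'$ obtained by gluing $T_M$ and $T_{M'}$. The \emph{difference class} $\delta(M,M')\in\Omega_n$ is the class having the Chern numbers of $T$.
\end{dfn}

Adding fundamental cycles gives
\begin{equation}\label{eqn!additive}
\delta(M,M')+\delta(M',M'')=\delta(M,M'').
\end{equation}
For the same reason, $\delta$ does not change if the same piece $C$ is attached to both $M$ and $M'$. If the resulting manifolds are closed, then
\begin{equation}\label{eqn!closed}
\delta(M,M')=[M\cup C]-[M'\cup C].
\end{equation}
Extend the outward normal along $\Lambda$ to vector fields on $M$ and $M'$. The Poincar\'e--Hopf theorem then shows that the top Chern number of $\delta(M,M')$ is $e(M)-e(M')$. As a real bundle, $T$ is stably isomorphic to the tangent bundle of $M\cup-M'$. Hence the $L$-genus of $\delta(M,M')$ is $\sign M-\sign M'$, by the signature theorem and Novikov additivity.

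A Milnor fibre $M$ is Stein, so it has the homotopy type of a complex of dimension $\le n$. By Lefschetz duality,
\begin{equation}\label{eqn!stein}
H^i(M,\partial M)=0\text{ for }i<n,\quad\text{and so}\quad b_i(M)=b_i(\Lambda)\text{ for }i\le n-2.
\end{equation}

\begin{lemma}[cf.~\cite{Wahl,Looijenga}]\label{lem!known}
If $M$, $M'$ are Milnor fibres of $X$, then $\Td\delta(M,M')=0$. If $X$ is Gorenstein, then every Chern number of $\delta(M,M')$ having $c_1$ as a factor vanishes.
\end{lemma}
\begin{proof}
By Looijenga's globalisation theorem \cite{Looijenga}, any smoothing of $X$ is induced by a flat projective family $V_t$ whose central fibre $V_0$ has $X$ as its only singularity. Fix a resolution $\rho\colon\widetilde X\to X$ and let $\widetilde V_0$ be the corresponding resolution of $V_0$. By \eqref{eqn!closed}, Riemann--Roch and flatness,
\[\Td\delta(\widetilde X,M)=\chi(\Oh_{\widetilde V_0})-\chi(\Oh_{V_0})=\sum_{i>0}(-1)^i\dim R^i\rho_*\Oh_{\widetilde X}.\]
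This does not depend on $M$, so the first claim follows from \eqref{eqn!additive}. If $X$ is Gorenstein, a generator of $\omega_X$ extends to a generator of the relative dualising sheaf of each smoothing. Hence $\det T$ is trivial on $M\cup-M'$.
\end{proof}

\begin{lemma}[Sweeping out the cone \cite{Pinkham}]\label{lem!sweep}
Let $W$ be a normal projective $n$-fold, $L$ an ample line bundle and $S\in|L|$ a smooth divisor. Assume $H^1(W,L^j)=0$ for all $j$. Then $X=\Ce(S,L)$ has a one-parameter deformation whose general fibre $X_t$ is the complement in $W$ of a tubular neighbourhood of $S$. Moreover $W=X_t\cup C$, compatibly with tangent bundles, where $C$ is the projective cone over $S$ with a neighbourhood of the vertex removed.
\end{lemma}
\begin{proof}
Let $u$ be the equation of $S$. The vanishing gives $R(W,L)/(u)=R(S,L)$. Adjoin a variable $z$ of degree 1, and consider the flat projective family
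\[(u=tz)\subset\Proj R(W,L)[z]\times\CC.\]
The fibre over $t\ne0$ is $W$, and the central fibre is the projective cone over $S$. Outside a small ball around the vertex, the family is smooth near $t=0$, and hence differentiably trivial.
\end{proof}

\begin{lemma}\label{lem!versal}
Suppose that the general fibre $X_t$ of a one-parameter deformation of $X$ is smooth outside points $Y_1,\dots,Y_k$, and let $F_i$ be a Milnor fibre of $Y_i$. Then the filling obtained from $X_t$ by replacing a neighbourhood of each $Y_i$ by $F_i$ is a Milnor fibre of $X$.
\end{lemma}
\begin{proof}
Take a small representative of the semiuniversal deformation of $X$ \cite{Grauert}, with base $D$, such that every irreducible component of $D$ contains the origin. For small $t$, $X_t$ is the fibre over some point $d\in D$. By openness of versality \cite{Pourcin,Flenner}, the family over $(D,d)$ is a versal deformation of the disjoint union of the germs $Y_i$. So there is an arc through $d$ inducing the chosen smoothings of all the $Y_i$, and its general fibre is the filling in the statement.

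This arc lies in an irreducible component $D'$ of $D$. The points of $D'$ with smooth fibre form the complement of a proper analytic subset. This set is connected, so the fibres over it are isomorphic as fillings. Finally, a general arc in $D'$ through the origin is a smoothing of $X$.
\end{proof}

\section{An ample divisor with two extensions}\label{sec!construction}
In this section, we prove Theorem \ref{thm!transition}.

\subsection{The ambient spaces}
Embed $B\subset\PP^r$ by $N$, and put $E=T_{\PP^r}|_B$ and $G=E\oplus N$. Adding a summand $N$ to the Euler sequence $0\to\Oh_B\to N^{\oplus(r+1)}\to E\to0$ gives an extension
\[0\to\Oh_B\to N^{\oplus(r+2)}\to G\to0.\]
Multiplying the extension class by $s\in\CC$, we get a family of vector bundles $A_s$ with
\[A_1=N^{\oplus(r+2)}\quad\text{and}\quad A_0=\Oh_B\oplus G.\]
Let $P_s=\PP(A_s)$ be the bundle of one-dimensional quotients, with tautological line bundle $L$. The $P_s$ form a smooth projective family of varieties of dimension $n+r$. We suppress pullbacks from $B$ and restrictions of $L$ in the notation. The inclusion $\Oh_B\subset A_s$ is a section $u$ of $L$. Its zero locus is $P=\PP(G)$, and the pair $P,L$ does not depend on $s$. Each $P_s$ carries the vector bundle of rank $r$
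\[\Ve=E^\vee\otimes L^3.\]

\subsection{The smooth extension}
We have $P_1=B\times\PP^{r+1}$ and $L=N\boxtimes\Oh(1)$. Since $E^\vee\otimes N^2=\Omega^1_{\PP^r}(2)|_B$ is globally generated, the bundle
\[\Ve=(E^\vee\otimes N^2)\otimes(N\boxtimes\Oh(3))\]
is globally generated and ample on $P_1$. Choose a general section $q_1\in H^0(P_1,\Ve)$, and define
\[W_1=(q_1=0)\subset P_1,\qquad S=W_1\cap P,\qquad X=\Ce(S,L).\]
By Bertini's theorem, $W_1$ and $S$ are smooth of dimensions $n$ and $n-1$. By Sommese's Lefschetz theorem for ample vector bundles \cite[Theorem 7.1.1]{Lazarsfeld},
\begin{equation}\label{eqn!sommese}
H^i(P_1)\to H^i(W_1)\text{ is an isomorphism for }i<n.
\end{equation}
In particular $W_1$ is connected, and so is its ample divisor $S$.

\begin{lemma}\label{lem!acm}
For all integers $j$, we have $H^p(W_1,L^j)=0$ for $0<p<n$, and $H^p(S,L^j)=0$ for $0<p<n-1$.
\end{lemma}
\begin{proof}
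The second statement follows from the first by the restriction sequence. By the Koszul resolution of $\Oh_{W_1}$, the first follows if we show that
\[H^{p+i}\bigl(P_1,\textstyle\bigwedge^iE\otimes L^{j-3i}\bigr)=0\quad\text{for }0<p<n\text{ and }0\le i\le r.\]
Since $0<p+i<n+r$, it is enough to prove that for every $m$, the bundle
\[\textstyle\bigwedge^iE\otimes L^m=(\bigwedge^iE\otimes N^m)\boxtimes\Oh(m)\]
has cohomology only in degrees $0$ and $n+r$. We use the K\"unneth formula and the exterior powers of the Euler sequence,
\begin{equation}\label{eqn!euler}
0\to\textstyle\bigwedge^{i-1}E\to(N^i)^{\oplus\binom{r+1}{i}}\to\bigwedge^iE\to0\qquad(1\le i\le r+1).
\end{equation}

Suppose $m\ge0$. By \eqref{eqn!rational}, \eqref{eqn!euler} and ascending induction on $i$, the bundle $\bigwedge^iE\otimes N^m$ has no higher cohomology. Neither does $\Oh(m)$.

Suppose $-r-1\le m\le-1$. Then $\Oh(m)$ has no cohomology at all.

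Suppose $m\le-r-2$. For $i\le r+1$ we have $i+m<0$, so $N^{i+m}$ has cohomology only in degree $n-1$, by Kodaira vanishing. Starting from $\bigwedge^{r+1}E=0$, descending induction in \eqref{eqn!euler} shows that the same is true of $\bigwedge^iE\otimes N^m$. The cohomology of $\Oh(m)$ lies in degree $r+1$, so the total degree is $n+r$.
\end{proof}

Thus $X$ is a normal isolated Cohen--Macaulay singularity. By Lemma \ref{lem!sweep}, it has a smoothing whose Milnor fibre $M$ is homotopy equivalent to $W_1-S$.

We now prove parts 2 and 3 of the theorem. In additive notation, the hyperplane class of $\PP^{r+1}$ is $L-N$, and $\det E=(r+1)N$. By adjunction,
\[K_S=K_B-(r+2)(L-N)+\bigl(3rL-(r+1)N\bigr)+L=K_B+N+(2r-1)L.\]
If $K_B=-N$, then the canonical module of $R(S,L)$ is free, and $X$ is Gorenstein.

Next consider the Gysin sequence
\[H^{n-1}(W_1)\to H^{n-1}(M)\to H^{n-2}(S)\to H^n(W_1).\]
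The last map is injective by the weak and hard Lefschetz theorems. Together with \eqref{eqn!sommese}, this shows that $H^{n-1}(B\times\PP^{r+1})\to H^{n-1}(M)$ is onto. But $L$ is trivial on $M$, so the hyperplane class of $\PP^{r+1}$ restricts to $-c_1(N)$. Hence $H^{n-1}(B)\to H^{n-1}(M)$ is already onto, which proves part 3.

\subsection{The singular extension}
The restriction of $q_1$ to $P$ is an element $q\in H^0(B,E^\vee\otimes\Sym^3G)$. Since $G$ is a summand of $A_0$, we may view $q$ as a section of $\Ve$ on $P_0$. The inclusion $E\subset A_0$ is a section $\eta$ of $E^\vee\otimes L$ on $P_0$. Define
\[Z=(q+u^2\eta=0)\subset P_0.\]
Then $Z\cap(u=0)=S$ as schemes.

The open set $(u\ne0)$ of $P_0$ is the total space of $G^\vee=E^\vee\oplus N^{-1}$. Write its points as $(y,\lambda)$, and let $\Sigma\cong B$ be the zero section. On this open set, $Z$ is given by
\begin{equation}\label{eqn!local}
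y+q(y,\lambda)=0,
\end{equation}
where $q$ is a cubic form on each fibre, with values in $E^\vee$. In particular, $Z$ contains $\Sigma$.

\begin{lemma}\label{lem!Z}
For general $q_1$, the section $q+u^2\eta$ is transverse to zero. A neighbourhood of $\Sigma$ in $Z$ is biholomorphic to a neighbourhood of the zero section in $N^{-1}$.
\end{lemma}
\begin{proof}
On $P_0-\Sigma$, the bundle $\Ve$ and the section $q$ are pulled back under the linear projection $P_0-\Sigma\to P$. As $q_1$ varies, the sections $q$ generate $\Ve$ on $P$, and therefore on $P_0-\Sigma$. So the set of pairs $(x,q_1)$ with $x\in P_0-\Sigma$ and $(q+u^2\eta)(x)=0$ is an affine bundle over $P_0-\Sigma$. Generic smoothness of its projection to $H^0(P_1,\Ve)$ gives transversality away from $\Sigma$.

Along $\Sigma$, the linear part of \eqref{eqn!local} is $y$. This gives transversality there. It also shows that the map from $Z$ to the total space of $N^{-1}$ given by $(y,\lambda)\mapsto\lambda$ is a local biholomorphism at each point of $\Sigma$. It is bijective from the compact set $\Sigma$ to the zero section, so it identifies neighbourhoods of the two.
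\end{proof}

The line bundle $L$ is globally generated on $P_0$, trivial on $\Sigma$, and ample on $P\in|L|$. A complete irreducible curve of degree zero must therefore lie in the total space of $G^\vee$. Since $G^\vee$ is a subbundle of $(N^{-1})^{\oplus(r+2)}$, such a curve lies in $\Sigma$. Every component of $Z$ has dimension $n>\dim\Sigma$, so it meets $P$. As $S$ is connected, so is $Z$.

It follows that
\[\sigma\colon Z\to W_0=\Proj R(Z,L)\]
is a birational morphism to a normal variety, which contracts $\Sigma$ to a point and is an isomorphism elsewhere. By Lemma \ref{lem!Z}, the germ of $W_0$ at this point is $Y$. The bundle $L$ descends to an ample line bundle on $W_0$, with $S\in|L|$.

Since $n\ge3$, Lemma \ref{lem!acm} gives $H^1(S,L^j)=0$. Hence $H^1(W_0,L^{j-1})\to H^1(W_0,L^j)$ is onto for all $j$. These groups vanish for $j\ll0$ because $W_0$ is normal, so they vanish for all $j$. Lemma \ref{lem!sweep} now gives a second deformation of $X$, whose general fibre is smooth apart from one point isomorphic to $Y$. Let $\widetilde M$ be the resolution of this fibre induced by $\sigma$.

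\subsection{Comparing the two extensions}
The varieties $W_1$ and $Z$ are transverse zero loci of sections of $\Ve$ on $P_1$ and $P_0$. For a monomial $c_I$ of weight $n$ in the Chern classes, their Chern numbers are thus the values at $s=1$ and $s=0$ of
\[\int_{P_s}c_I(T_{P_s}-\Ve)\,c_r(\Ve).\]
This integral does not depend on $s$, so $[W_1]=[Z]$ in $\Omega_n$. By Lemma \ref{lem!sweep}, we have $W_1=M\cup C$ and $Z=\widetilde M\cup C$ with the same $C$. Hence $\delta(M,\widetilde M)=0$ by \eqref{eqn!closed}.

Given a Milnor fibre $F$ of $Y$, let $M_F$ be obtained from $\widetilde M$ by replacing $\Ytilde$ with $F$. This is a Milnor fibre of $X$ by Lemma \ref{lem!versal}, and
\[\delta(M,M_F)=\delta(\widetilde M,M_F)=\delta(\Ytilde,F).\]
This proves part 1, and completes the proof of Theorem \ref{thm!transition}. \qed

\section{Singularities with many Milnor numbers}\label{sec!milnor}
In this section, we prove Theorem \ref{thm!milnor}.

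\subsection{Two smoothings}
Let $B\subset\PP^n$ be a smooth hypersurface of degree $n$, and $N=\Oh_B(1)=\omega_B^{-1}$. Then \eqref{eqn!rational} holds by Kodaira vanishing. The cone $Y$ is a hypersurface singularity, and its Milnor fibre $F$ is homotopy equivalent to a bouquet of $\nu=(n-1)^{n+1}$ spheres of dimension $n$. Theorem \ref{thm!transition} gives a Gorenstein singularity $X$ with Milnor fibres $M$ and $M'=M_F$.

Let $\beta$ be the dimension of the primitive part of $H^{n-1}(B)$. Then $e(B)=n+(-1)^{n-1}\beta$ and $e(F)=1+(-1)^n\nu$. Set
\[\varepsilon=(-1)^n\bigl(e(M')-e(M)\bigr)=(-1)^n\bigl(e(F)-e(B)\bigr)=\nu+\beta-(-1)^n(n-1).\]
Since $b_{n-1}(M)\le b_{n-1}(B)\le\beta+1$, we find
\begin{equation}\label{eqn!gap}
\varepsilon-b_{n-1}(M)\ge(n-1)^{n+1}-n>0.
\end{equation}

\subsection{Cyclic covers}
Let $g$ be a general function on $X$ vanishing at $0$, so that $g$ has no critical points on a punctured neighbourhood of $0$. Then
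\[X^{(k)}=(w^k=g)\subset X\times\CC\]
is an isolated Gorenstein singularity of dimension $n$. The general fibre of the deformation $w^k=g+t$ is smooth outside the $k$ points lying over $0\in X$, and each of these is isomorphic to $X$. For $0\le j\le k$, smooth the first $j$ points using $M'$ and the others using $M$. By Lemma \ref{lem!versal}, the result $M_j$ is a Milnor fibre of $X^{(k)}$. We have
\[(-1)^n\bigl(e(M_{j+1})-e(M_j)\bigr)=\varepsilon>0,\]
so the Euler numbers are pairwise distinct.

To compare Milnor numbers, we must control $b_{n-1}$. Write $M_j=C\cup_\Lambda M$ and $M_{j+1}=C\cup_\Lambda M'$, where $\Lambda$ is the link of $X$. By excision and \eqref{eqn!stein}, $H^{n-1}(M_j)$ injects into $H^{n-1}(C)$. So the kernel of $H^{n-1}(M_j)\to H^{n-1}(M)$ injects into the kernel of $H^{n-1}(C)\to H^{n-1}(\Lambda)$. By Mayer--Vietoris, every class in the latter kernel extends to $M_{j+1}$. Therefore
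\[b_{n-1}(M_{j+1})\ge b_{n-1}(M_j)-b_{n-1}(M).\]
By \eqref{eqn!stein}, the Betti numbers of $M_j$ other than $b_{n-1}$ and $b_n$ do not depend on $j$. Hence
\[b_n(M_{j+1})-b_n(M_j)=\varepsilon+b_{n-1}(M_{j+1})-b_{n-1}(M_j)\ge\varepsilon-b_{n-1}(M),\]
which is positive by \eqref{eqn!gap}. Theorem \ref{thm!milnor} is proved. \qed

\section{The smoothing invariants}\label{sec!chern}
Let $I_n\subset\Omega_n$ be the kernel of the Todd genus. Let $J_n\subset I_n$ be the subspace on which all Chern numbers having $c_1$ as a factor also vanish. By Lemma \ref{lem!known}, the difference class of two Milnor fibres lies in $I_n$, and it lies in $J_n$ in the Gorenstein case. To prove Theorem \ref{thm!chern}, we must show that the difference classes of Cohen--Macaulay singularities span $I_n$, and that those of Gorenstein singularities span $J_n$.

\subsection{Cohen--Macaulay singularities}
For $a\ge2$, let $\widetilde\PP^a$ be the blowup of $\PP^a$ in a point, and put $x_a=[\widetilde\PP^a]-[\PP^a]$.

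\begin{lemma}\label{lem!generators}
The space $I_n$ is spanned by the classes $x_a\cdot[Q]$, where $2\le a\le n$ and $Q$ is a product of projective spaces of total dimension $n-a$.
\end{lemma}
\begin{proof}
Let $s_a$ be the Chern number given by the sum of the $a$th powers of the Chern roots. A sequence of classes, one in each $\Omega_a$ with $s_a\ne0$, is a set of polynomial generators of the ring $\Omega_*$ \cite{Stong}. The projective spaces are one such sequence. Blowing up a point, with exceptional class $\xi$, changes $s_a$ by $\xi^a+a(-\xi)^a$. Since $\xi^a=(-1)^{a-1}$, we have $s_a(x_a)=-a-(-1)^a\ne0$. Thus $\Omega_*=\QQ[[\PP^1],x_2,x_3,\dots]$. The Todd genus is a ring homomorphism which is $1$ on $\PP^1$ and $0$ on each $x_a$. So $I_n$ is the degree $n$ part of the ideal $(x_2,x_3,\dots)$.
\end{proof}

Fix $a$ and $Q$ as in the lemma. On $U=\PP^a\times Q$, consider for $d\ge0$ the line bundle
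\[N_d=\Oh(1)\boxtimes\Oh_Q(d,\dots,d)\]
and a smooth divisor $B_d\in|N_d|$. Put
\[\gamma(d)=[\PP_{B_d}(\Oh\oplus N_d)]-[U]\in\Omega_n.\]
Each Chern number of $\gamma(d)$ is the integral over $U$ of a universal polynomial in $c_1(N_d)$ and the Chern classes of $U$. Hence $\gamma(d)$ is a polynomial in $d$. For $d=0$ we have $B_0=\PP^{a-1}\times Q$, and so $\gamma(0)=x_a\cdot[Q]$.

Now let $d\ge1$, so that $N_d$ is very ample. On $U$, the bundle $N_d^j$ has no higher cohomology for $j\ge-1$. Therefore $B_d,N_d$ satisfies \eqref{eqn!rational}. Also $H^1(U,N_d^j)=0$ for all $j$, so Lemma \ref{lem!sweep} gives a smoothing of $Y=\Ce(B_d,N_d)$. Let $F$ be its Milnor fibre. Attaching the same piece to $\Ytilde$ and to $F$ gives $\PP_{B_d}(\Oh\oplus N_d)$ and $U$ respectively, so $\delta(\Ytilde,F)=\gamma(d)$.

By Theorem \ref{thm!transition}, each $\gamma(d)$ with $d\ge1$ is the difference class of two Milnor fibres of a Cohen--Macaulay singularity. Since $\gamma$ is a polynomial, the span of these classes contains $\gamma(0)$. Lemma \ref{lem!generators} now proves part 1 of Theorem \ref{thm!chern}.

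\subsection{Gorenstein singularities}\label{sec!double}
Define a linear map $\Phi\colon\Omega_n\to\Omega_n$ as follows. To compute a Chern number of $\Phi(\alpha)$, replace the total Chern class $c$ by
\begin{equation}\label{eqn!substitution}
c\cdot\frac{1+c_1}{1+2c_1},
\end{equation}
evaluate on $\alpha$, and multiply by $2$. The substitution is the identity modulo $c_1$, so $\Phi$ is multiplication by $2$ on $J_n$.

\begin{lemma}\label{lem!double}
Let $M$, $M'$ be Milnor fibres of an isolated Cohen--Macaulay singularity $X$. Then there is an isolated Gorenstein singularity $\widehat X$ with Milnor fibres $\widehat M$, $\widehat M'$ such that
\[\delta(\widehat M,\widehat M')=\Phi\bigl(\delta(M,M')\bigr).\]
\end{lemma}
\begin{proof}
Let $\eX$ and $\eX'$ be the total spaces of the two smoothings, with parameter $t$. They are Cohen--Macaulay, and their dualising modules are flat over the disc and restrict to $\omega_X$. Put $H=\Hom(\omega_X^{\otimes2},\Oh_X)$. The restriction map
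\[\Hom(\omega_\eX^{\otimes2},\Oh_\eX)\to H\]
is onto away from the origin, so its cokernel has finite length. The same holds for $\eX'$. Thus for some $l\ge1$, every element of $\mm^lH$ lifts to both families, where $\mm$ is the maximal ideal of $\Oh_X$. Let $\varphi$ be a general linear combination of generators of $\mm^lH$. On $X-0$ it is a section of $\omega_X^{-2}$, with smooth zero divisor by Bertini's theorem.

Define $\Oh_{\widehat X}=\Oh_X\oplus\omega_X$, where two elements of $\omega_X$ are multiplied using $\varphi$. Over $X-0$ this is the double cover branched in $(\varphi=0)$, which is smooth. The multiplication is commutative and associative, because this holds away from the origin and the module is torsion free. The ring is local because $\varphi$ takes values in $\mm$, and it is Cohen--Macaulay because $\Oh_X$ and $\omega_X$ are. Its dualising module
\[\Hom_{\Oh_X}(\Oh_X\oplus\omega_X,\omega_X)=\omega_X\oplus\Oh_X\]
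is generated by the projection onto $\omega_X$. So $\widehat X$ is an isolated Gorenstein singularity.

Lift $\varphi$ to $\eX$, and add $t$ times a general linear combination of generators of $\Hom(\omega_\eX^{\otimes2},\Oh_\eX)$. The zero divisor of this section on $\eX-0$ is smooth where $t\ne0$ by Bertini's theorem, and it is smooth and transverse to the central fibre along $X-0$. Near the origin, the only possible critical value of $t$ on this divisor is $0$, so its general fibre is smooth. Hence the algebra $\Oh_\eX\oplus\omega_\eX$ defines a smoothing of $\widehat X$, whose Milnor fibre $\widehat M$ is a branched double cover of $M$. We construct $\widehat M'$ from $\eX'$ in the same way.

The two covers agree over $X$, so they glue to a map of degree 2
\[p\colon\widehat M\cup-\widehat M'\to M\cup-M'.\]
Let $\widehat T$ and $T$ be the glued tangent bundles, and $D=\det T$. On each fibre of either family, the cover is cut out in the total space of the anticanonical bundle by an equation $w^2=\varphi$. The normal bundle sequences agree over $X-0$, and give an isomorphism of topological bundles
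\[\widehat T\oplus p^*D^2\cong p^*(T\oplus D).\]
Thus $c(\widehat T)$ is the pullback of the class \eqref{eqn!substitution}, as required.
\end{proof}

By part 1 of the theorem and Lemma \ref{lem!double}, the span of the difference classes of Gorenstein singularities contains
\[\Phi(I_n)\supset\Phi(J_n)=J_n.\]
This proves part 2 of Theorem \ref{thm!chern}. \qed

\subsection{The signature}
To prove Corollary \ref{cor!signature}, it is enough to find a class in $J_n$ with nonzero $L$-genus. In dimension 4 we have, modulo $c_1$,
\[\Td=\tfrac1{720}(3c_2^2-c_4)\quad\text{and}\quad\sign=\tfrac1{45}(3c_2^2+14c_4).\]
So $\sign=c_4/3$ on $J_4$. In particular, the two Milnor fibres of Example \ref{ex!quartic} have signatures differing by $100$. Let $\alpha\in J_4$ be their difference class. For even $n>4$, the product of $\alpha$ with $(n-4)/2$ copies of a K3 surface lies in $J_n$, and its signature is $\pm100\cdot16^{(n-4)/2}\ne0$. \qed

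\end{document}
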